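\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fi}{\mathbb{F}^{\Lambda}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ca}{c\`adl\`ag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the structure theorem for\\ infinitely divisible semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basse-O'Connor and Rosi\'nski proved that a semimartingale obtained by integrating a deterministic kernel against an infinitely divisible random measure splits into a process with independent increments, given by the diagonal of the kernel, and a predictable process of finite variation. We derive their theorem from two elementary estimates on the L\'evy--Khintchine exponent. The argument treats Gaussian and Poissonian noise together, and uses neither series expansions nor martingale representation. It allows fixed times of discontinuity, and the only regularity it asks of the kernel is right-continuity at the diagonal.
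\end{abstract}

\section{Introduction}

By the Bichteler--Dellacherie theorem, It\^o integration against a process is possible exactly when the process is a semimartingale. For moving averages, fractional processes and other processes defined through a kernel, this property is not visible from the definition, and one would like to read it off from the kernel.

The Gaussian case was understood first, through the work of Jain and Monrad \cite{JM}, Stricker \cite{Stricker} and Knight \cite{Knight}; a formulation in terms of kernels is due to Basse \cite{Basse}. Moving averages driven by L\'evy processes were studied by Basse and Pedersen \cite{BP}. Basse-O'Connor and Rosi\'nski \cite{BR12} then considered general processes of the form
\begin{equation}\label{X}
X_t=\int_{(-\infty,t]\times V}\phi(t,s,v)\,\Lambda(ds,dv),\qquad t\ge0,
\end{equation}
with $\phi$ deterministic and $\Lambda$ an independently scattered infinitely divisible random measure. Their main result \cite[Theorem~3.1]{BR12} says that, under a condition on the drift, $X$ is a semimartingale in the filtration of $\Lambda$ precisely when $X=X_0+M+A$, where $M$ is the integral of the diagonal $\phi(s,s,v)$ and $A$ is predictable and of finite variation. In \cite[Theorem~3.1]{BR16} they extended this to random measures with fixed times of discontinuity. Given a semimartingale $X$, a proof must answer two questions:
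\begin{enumerate}
\item[Q1.] Why is the diagonal of $\phi$ integrable with respect to $\Lambda$?
\item[Q2.] Why is the remainder $A$ predictable and of finite variation?
\end{enumerate}

The proof in \cite{BR12} separates $\Lambda$ into a Gaussian and a Poissonian part. The Gaussian case is quoted from \cite{Basse} and rests on Stricker's theorem. In the Poissonian case $X$ is expanded into a shot noise series \cite{Ros01}, which converges uniformly by the It\^o--Nisio type theorem of \cite{BR13}. This identifies the jumps of $X$ at the jump times of $\Lambda$, and the martingale representation theorem for Poisson random measures then identifies $M$. The proof in \cite{BR16} follows the same plan, and we know of no other in this generality.

The proof below uses none of these tools and has no case distinction. For Q1, we note that the sums $\sum_k\pm(X_{t_k}-X_{t_{k-1}})$ are bounded in probability, and average over the signs. For Q2, we pass to the bounded semimartingale $e^{i\theta A}$. Along a partition, its conditional covariances with the martingale $\E[\exp(i\int h\,d\Lambda)\mid\F_t]$ are given by the L\'evy--Khintchine formula. Their sum tends to zero because the kernel of $A$ vanishes on the diagonal. So the martingale component of $e^{i\theta A}$ is orthogonal to a total set and must vanish, which gives predictability and finite variation together. Beyond the definition and basic properties of the integral in \eqref{X}, only textbook semimartingale theory is needed. The origins of the individual devices are recorded in Remark~\ref{credit}.

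Section~\ref{prelim} fixes the notation and lists the facts that we use. Section~\ref{main} contains the theorem and its proof, and Section~\ref{stat} specializes it to processes with stationary increments.

\section{Preliminaries}\label{prelim}

We work on a complete probability space. Let $(V,\mathcal V)$ be a measurable space, and write $u=(s,v)$ for the points of $U=\R\times V$. As in Rajput and Rosi\'nski \cite{RR}, $\Lambda$ is an independently scattered random measure on a $\delta$-ring $\mathscr S$ that generates $\mathscr B(\R)\otimes\mathcal V$ and contains a sequence increasing to $U$. Its law is given by $\E e^{ix\Lambda(S)}=\exp\int_S\psi(x,u)\,\kappa(du)$ for $S\in\mathscr S$, where
\[
\psi(x,u)=ixb(u)-\tfrac12x^2\sigma^2(u)+\int_\R\big(e^{ixy}-1-ix[\![y]\!]\big)\,\rho_u(dy).
\]
Here $\kappa$ is a $\sigma$-finite measure, $b$ and $\sigma$ are measurable, $(\rho_u)$ is a measurable family of L\'evy measures, and $[\![y]\!]=y/(|y|\vee1)$. Put
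\begin{align*}
B(x,u)&=xb(u)+\int_\R\big([\![xy]\!]-x[\![y]\!]\big)\,\rho_u(dy),\\
K(x,u)&=x^2\sigma^2(u)+\int_\R\big(1\wedge|xy|^2\big)\,\rho_u(dy).
\end{align*}
For fixed $u$, $K(x,u)$ is a continuous nondecreasing function of $|x|$ that vanishes at $0$, and $K(x-x',u)\le2K(x,u)+2K(x',u)$.

The two estimates on which the proof rests compare $\psi$ with $K$. The first is that, for $0<a\le1$,
\begin{equation}\label{est1}
\begin{split}
-\frac1a\int_0^a\operatorname{Re}\psi(\theta x,u)\,d\theta
&=\frac{a^2x^2\sigma^2(u)}{6}+\int_\R\Big(1-\frac{\sin axy}{axy}\Big)\rho_u(dy)\\
&\ge\frac{a^2}{7}\,K(x,u),
\end{split}
\end{equation}
because $1-z^{-1}\sin z\ge(1\wedge z^2)/7$. The second is
\begin{equation}\label{est2}
\begin{split}
&|\psi(x+x',u)-\psi(x,u)-\psi(x',u)|\\
&\qquad=\Big|-xx'\sigma^2(u)+\int_\R(e^{ixy}-1)(e^{ix'y}-1)\,\rho_u(dy)\Big|\\
&\qquad\le4\sqrt{K(x,u)K(x',u)},
\end{split}
\end{equation}
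by $|e^{iz}-1|\le2(1\wedge|z|)$ and the Cauchy--Schwarz inequality.

For measurable $h\colon U\to\R$ we write $\psi(h)$ for the function $u\mapsto\psi(h(u),u)$, and likewise $B(h)$ and $K(h)$. In indicators and domains of integration, an interval $I$ stands for $I\times V$ where appropriate. By \cite[Theorem~2.7 and Proposition~2.6]{RR}, the integral $\Lambda(h)=\int h\,d\Lambda$ exists if and only if $B(h)$ and $K(h)$ belong to $L^1(\kappa)$. It is linear in $h$, and whenever it exists,
\begin{equation}\label{cf}
\psi(h)\in L^1(\kappa)\quad\text{and}\quad\E e^{i\Lambda(h)}=\exp\int\psi(h)\,d\kappa .
\end{equation}

Let $\Fi=(\F_t)_{t\ge0}$ be the smallest right-continuous complete filtration such that $\Lambda(S)$ is $\F_t$-measurable for all $S\in\mathscr S$ contained in $(-\infty,t]\times V$. If $\Lambda(h)$ exists, then
\begin{equation}\label{indep}
\Lambda(h\1_{(-\infty,t]})\text{ is $\F_t$-measurable},\qquad
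\Lambda(h\1_{(t,\infty)})\text{ is independent of }\F_t .
\end{equation}
Indeed, $\Lambda(h\1_{(r,\infty)})$ is independent of $\F_t$ for $r>t$, and by \eqref{cf} it tends to $\Lambda(h\1_{(t,\infty)})$ in probability as $r\downarrow t$.

All martingale notions refer to $\Fi$, and extend to complex processes through real and imaginary parts. \emph{Finite variation} means \ca\ paths of finite variation on bounded intervals. A semimartingale $Y$ is \emph{special} if $Y=Y_0+N+W$, where $N$ is a local martingale, $W$ is predictable and of finite variation, and $N_0=W_0=0$; this is its \emph{canonical decomposition}. As in \cite[II.4.1]{JS}, an adapted process $M$ has \emph{independent increments} if $M_0=0$ and $M_t-M_r$ is independent of $\F_r$ for $r\le t$. We use the following standard facts.
\begin{enumerate}
\item[(a)] If $Y$ is a semimartingale, the sums $\sum_k\epsilon_k(Y_{t_k}-Y_{t_{k-1}})$, over all partitions of $[0,T]$ and all nonrandom signs $\epsilon_k$, are bounded in probability. This is contained in the easy half of the Bichteler--Dellacherie theorem \cite[Ch.~III]{Protter}.
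\item[(b)] A bounded semimartingale is special. A predictable process of finite variation has locally bounded variation, and it is constant in time if it is a local martingale \cite[I.4.24, I.3.10, I.3.16]{JS}.
\item[(c)] If $Z$ is a local martingale and $W$ is predictable and of finite variation, then $[Z,W]=\int(Z_s-Z_{s-})\,dW_s$ is a local martingale, and $d(WZ)=W\,dZ+Z_-\,dW$ \cite[I.4.49]{JS}.
\item[(d)] A \ca\ process $M$ with independent increments is a semimartingale if and only if $t\mapsto\E e^{i\theta M_t}$ is of finite variation for every $\theta\in\R$. Its characteristics are then deterministic \cite[II.4.14, II.4.15]{JS}.
\end{enumerate}

\section{Infinitely divisible semimartingales}\label{main}

Here is the theorem of Basse-O'Connor and Rosi\'nski, in a form that contains both of their versions.

\begin{theorem}\label{thm}
Let $X$ be given by \eqref{X}, where $\phi$ is measurable and deterministic. Suppose that
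\begin{gather}
\lim_{t\downarrow s}\phi(t,s,v)=\phi(s,s,v),\qquad s>0,\ v\in V,\label{rc}\\
\int_{(0,t]\times V}\big|B\big(\phi(s,s,v),(s,v)\big)\big|\,\kappa(ds,dv)<\infty,\qquad t>0.\label{drift}
\end{gather}
\begin{enumerate}
\item[\rm(i)] $X$ is an $\Fi$-semimartingale if and only if $X=X_0+M+A$, where the integrals
\begin{align}
M_t&=\int_{(0,t]\times V}\phi(s,s,v)\,\Lambda(ds,dv),\label{M}\\
A_t&=\int_{(-\infty,t]\times V}\big[\phi(t,s,v)-\phi(s\vee0,s,v)\big]\,\Lambda(ds,dv)\label{A}
\end{align}
exist, $M$ is a semimartingale with independent increments, and $A$ is predictable and of finite variation. If $\kappa(\{t\}\times V)=0$ for all $t$, then $M$ is continuous in probability.
\end{enumerate}
When $X$ is a semimartingale, the following also hold.
\begin{enumerate}
\item[\rm(ii)] Let $X=X_0+M'+A'$, with $M'$ a semimartingale with independent increments and $A'$ predictable and of finite variation. Then $M'=M+g$ and $A'=A-g$ for a deterministic function $g$ of finite variation. If $M$ and $M'$ are continuous in probability, then $g$ is continuous.
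\item[\rm(iii)] $X$ is special if and only if $\E|M_t|<\infty$ for all $t>0$. Then $M-\E M$ is a martingale, and the canonical decomposition is
\[
X_t=X_0+(M_t-\E M_t)+(A_t+\E M_t),\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Both \cite{BR12} and \cite{BR16} assume that $\phi(\cdot,s,v)$ is \ca, which implies \eqref{rc}. In \cite{BR12} it is also assumed that $\kappa(\{t\}\times V)=0$ for all $t$. Uniqueness is proved in \cite{BR12} for $M'$ continuous in probability, and in \cite{BR16} for $M'$ and $A'$ of the form \eqref{X}. Part (ii) needs neither restriction.
\end{remark}

\begin{remark}
In (ii), independence of increments must be understood relative to $\Fi$, as is made explicit in \cite{BR16}. For example, if $X$ is a Brownian motion generating $\Lambda$, then $X_t-\int_0^ts^{-1}X_s\,ds$ is well known to be a Brownian motion in its own filtration.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm}]
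A process with the decomposition in (i) is a semimartingale. Assume from now on that $X$ is a semimartingale.

Fix an arbitrary $T>0$. For $n\in\N$ let $t_k=kT/n$ and $I_k=(t_{k-1},t_k]$, and write $\delta_kY=Y_{t_k}-Y_{t_{k-1}}$ for any process $Y$. Sums over $k$ run from $1$ to $n$. Define functions on $U$ by
\[
\phi_t(u)=\phi(t,s,v)\1_{\{s\le t\}},\qquad
f(u)=\phi(s,s,v)\1_{\{0<s\le T\}},\qquad
f_n=\sum_k\phi_{t_k}\1_{I_k}.
\]
Then $X_t=\Lambda(\phi_t)$, and $f_n\to f$ pointwise by \eqref{rc}. We prove (i) in four steps.

\medskip
\emph{Step 1}: We show that
\begin{equation}\label{bound}
\sup_n\int K(f_n)\,d\kappa<\infty .
\end{equation}
For $\epsilon\in\{-1,1\}^n$ let $w_\epsilon=\sum_k\epsilon_k(\phi_{t_k}-\phi_{t_{k-1}})$, so that $\Lambda(w_\epsilon)=\sum_k\epsilon_k\delta_kX$. By (a) there is an $a\in(0,1]$, independent of $n$ and $\epsilon$, such that
\[
-\int\operatorname{Re}\psi(\theta w_\epsilon)\,d\kappa=-\log\big|\E e^{i\theta\Lambda(w_\epsilon)}\big|\le1,\qquad0\le\theta\le a.
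\]
Averaging over $\theta$ and using \eqref{est1} gives $\int K(w_\epsilon)\,d\kappa\le7/a^2$.

If $u\in I_k\times V$, then $\phi_{t_{k-1}}(u)=0$, so reversing the sign $\epsilon_k$ changes $w_\epsilon(u)$ by $\pm2f_n(u)$. Hence $|w_\epsilon(u)|\ge|f_n(u)|$ for at least half of all $\epsilon$. Therefore $K(f_n)\le2\cdot2^{-n}\sum_\epsilon K(w_\epsilon)$ on $U$, and $\int K(f_n)\,d\kappa\le14/a^2$.

\medskip
\emph{Step 2}: We construct $M$ and $A$. By \eqref{bound} and Fatou's lemma, $K(f)\in L^1(\kappa)$. Together with \eqref{drift}, this shows that the integrals \eqref{M} exist. By \eqref{indep}, $M$ has independent increments, and by \eqref{cf},
\[
\E e^{i\theta(M_t-M_r)}=\exp\int_{(r,t]}\psi(\theta f)\,d\kappa,\qquad0\le r\le t\le T.
\]
So $M$ is right-continuous in probability, and continuous in probability if $\kappa(\{t\}\times V)=0$ for all $t$. Also, $c_\theta(t)=\E e^{i\theta M_t}$ is of finite variation and bounded away from zero on $[0,T]$.

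Doob's classical argument \cite[Ch.~VIII]{Doob} now provides a \ca\ modification; we recall it. Each process $e^{i\theta M}/c_\theta$ is a martingale. By the upcrossing inequality and Fubini's theorem, almost every path is such that, for a.e.\ $\theta$, $e^{i\theta M_t}$ converges along every bounded monotone sequence of rational times. A real sequence $(x_j)$ converges if $(e^{i\theta x_j})$ does for a.e.\ $\theta$. Thus $M$ has one-sided limits along the rationals, and its right limits form a \ca\ modification.

By (d), this modification is a semimartingale. Hence so is $A:=X-X_0-M$, and \eqref{A} holds by linearity.

\medskip
\emph{Step 3}: Fix $\theta\in(0,1]$ and a function $h$ for which $\Lambda(h)$ exists. Put
\[
Y_t=e^{i\theta A_t},\qquad
Z_t=\E\big[e^{i\Lambda(h)}\mid\F_t\big]=e^{i\Lambda(h\1_{(-\infty,t]})}\,\E e^{i\Lambda(h\1_{(t,\infty)})},
\]
with $Z$ chosen \ca. We show that there are constants $r_n\to0$ such that
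\begin{equation}\label{cov}
\sum_k\big|\E[\delta_kY\,\delta_kZ\mid\F_{t_{k-1}}]\big|\le r_n\qquad\text{a.s.}
\end{equation}
Let $g_n=\theta(f_n-f)$. By \eqref{A}, the kernel of $\theta A_{t_k}$ equals $g_n$ on $I_k\times V$ and vanishes for $s>t_k$. Consequently
\[
Y_{t_k}=\xi_k\,e^{i\Lambda(g_n\1_{I_k})},\qquad Z_{t_k}=\eta_k\,e^{i\Lambda(h\1_{I_k})},
\]
where $\xi_k$ and $\eta_k$ are $\F_{t_{k-1}}$-measurable and of modulus at most $1$. Since $Z$ is a martingale, \eqref{indep} and \eqref{cf} give
\begin{align*}
&\E[\delta_kY\,\delta_kZ\mid\F_{t_{k-1}}]\\
&\qquad=\E[Y_{t_k}Z_{t_k}\mid\F_{t_{k-1}}]-\E[Y_{t_k}\mid\F_{t_{k-1}}]\,\E[Z_{t_k}\mid\F_{t_{k-1}}]\\
&\qquad=\xi_k\eta_k\Big(\exp\int_{I_k}\psi(g_n+h)\,d\kappa-\exp\int_{I_k}\big[\psi(g_n)+\psi(h)\big]\,d\kappa\Big).
\end{align*}
We have $\operatorname{Re}\psi\le0$, and the exponential function is $1$-Lipschitz on the left half-plane. So \eqref{est2} yields \eqref{cov} with
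\[
r_n=4\int\sqrt{K(g_n)}\,\sqrt{K(h)}\,d\kappa .
\]
The functions $\sqrt{K(g_n)}$ tend to zero pointwise. They are bounded in $L^2(\kappa)$ by \eqref{bound}, since $K(g_n)\le2K(f_n)+2K(f)$. Hence they tend to zero weakly in $L^2(\kappa)$. As $\sqrt{K(h)}\in L^2(\kappa)$, we get $r_n\to0$.

\medskip
\emph{Step 4}: We show that $A$ is predictable and of finite variation. By (b), the bounded semimartingale $Y$ has a canonical decomposition $Y=1+N+W$. Let $\tau\le T$ be a stopping time such that the variation of $W$ on $[0,\tau]$ is bounded by a constant. The stopped process $N^\tau$ is then a bounded martingale. For $s\in I_k$ write $\underline s=t_{k-1}$ and $\overline s=t_k$, and let $\underline0=\overline0=0$. Then
\begin{equation}\label{split}
\begin{split}
\sum_k\1_{\{\tau>t_{k-1}\}}\delta_kY\,\delta_kZ
={}&\sum_k\delta_kN^\tau\,\delta_kZ+\int_{(0,\tau]}(Z_{\overline s}-Z_{\underline s})\,dW_s\\
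&+(Y_{\overline\tau}-Y_\tau)(Z_{\overline\tau}-Z_{\underline\tau}).
\end{split}
\end{equation}
Take expectations and let $n\to\infty$. The mean of the left side tends to zero by \eqref{cov}, since $\{\tau>t_{k-1}\}\in\F_{t_{k-1}}$. On the right, the first term has mean $\E[N_\tau Z_T]=\E[N_\tau e^{i\Lambda(h)}]$ for every $n$. The second converges boundedly to $\int_{(0,\tau]}(Z_s-Z_{s-})\,dW_s$. By (c) this is the terminal value of a bounded martingale started at $0$, so it has mean zero. The third converges boundedly to zero, because $Y$ is right-continuous. Thus
\[
\E\big[N_\tau e^{i\Lambda(h)}\big]=0 .
\]
Neither $N$ nor $\tau$ depends on $h$. Letting $h$ range over the simple functions and using the uniqueness of Fourier transforms, we get $\E[N_\tau\mid\Lambda(S_1),\dots,\Lambda(S_j)]=0$ for all $S_1,\dots,S_j\in\mathscr S$. Up to null sets, $N_\tau$ is measurable with respect to $\sigma(\Lambda(S):S\in\mathscr S)$. Hence $N_\tau=0$, and so $N^\tau=0$. Since $W$ has locally bounded variation and $T$ is arbitrary, $N=0$.

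Taking $\theta=1/m$, we see that $\sin(A/m)$ is predictable and of finite variation for every $m\in\N$. So $A=\lim_m m\sin(A/m)$ is predictable. For a given path choose $m>\sup_{t\le T}|A_t|$. Then $A=m\arcsin(\sin(A/m))$ on $[0,T]$, and $\arcsin$ is Lipschitz on $[-\sin1,\sin1]$. Thus $A$ is of finite variation, and (i) is proved.

\medskip
\emph{Uniqueness}: The process $D=M'-M=A-A'$ is predictable and of finite variation. Let $\tilde c_\theta(t)=\E e^{i\theta M'_t}$. Both $|c_\theta|$ and $|\tilde c_\theta|$ are nonincreasing in $t$, so for all small $\theta$ they are at least $1/2$ on $[0,T]$. On this interval $L=e^{i\theta M}/c_\theta$ and $\tilde L=e^{i\theta M'}/\tilde c_\theta$ are martingales, and
\[
Q=\tilde L/L=e^{i\theta D}c_\theta/\tilde c_\theta
\]
is bounded, predictable and, by (d), of finite variation. By (c), $L_-\,dQ=d\tilde L-Q\,dL$. Since $|L_-|\ge1$, $Q$ is a local martingale, and $Q=1$ by (b). So $e^{i\theta D}$ is deterministic on $[0,T]$ for all small $\theta$, and hence so is $g:=D=\lim_m m\sin(D/m)$. If $M$ and $M'$ are continuous in probability, their deterministic difference is continuous. This proves (ii).

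\medskip
\emph{Special semimartingales}: By (i), $X$ is special if and only if $M$ is, and the rest is standard. Let $\mu$ be the jump measure of $M$ and $(\beta,C,\nu)$ its characteristics, which are deterministic by (d). By \cite[II.2.34]{JS},
\[
M=\beta+M^c+(x\1_{\{|x|\le1\}})*(\mu-\nu)+(x\1_{\{|x|>1\}})*\mu .
\]
The two middle terms are square integrable at each time, since their predictable quadratic variations are deterministic. If $M$ is special, then $(|x|\1_{\{|x|>1\}})*\nu_t<\infty$ by \cite[II.2.29(a)]{JS}. The last term is then integrable too, and $\E|M_t|<\infty$.

Conversely, let every $M_t$ be integrable. By independence of the increments $M-\E M$ is a martingale, so it has a \ca\ modification. Then $t\mapsto\E M_t$ is a deterministic semimartingale, and hence of finite variation \cite[I.4.28]{JS}. The decomposition in (iii) is therefore canonical, and $X$ is special.
\end{proof}

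\begin{remark}\label{credit}
The individual devices above have precedents. Discretizing time and testing against bounded martingales goes back to Rao's proof of the Doob--Meyer theorem \cite{Rao}, and discrete Doob decompositions also underlie the Gaussian results. At the end of Section~3 of \cite{BR12} that technique is set aside in the non-Gaussian case for lack of integrability; passing to $e^{i\theta A}$ removes this obstacle. The difference estimated in \eqref{est2} is the integrand of a codifference, familiar from the study of mixing for infinitely divisible processes \cite{Maruyama,RZ}. Totality of exponentials is a usual starting point for proofs of martingale representation. Random signs are also used in \cite{BR16} to prove that $M$ exists, but there they multiply the terms of a shot noise series rather than the increments of $X$. Finally, the proof of (ii) is the usual uniqueness argument for multiplicative decompositions, cf.\ \cite[Section~II.8]{JS}, and (iii) is reduced to $M$ as in \cite{BR12}.
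\end{remark}

\section{Stationary increment semimartingales}\label{stat}

The applications in \cite{BR12} pass through the following special case, which is Theorem~4.1 there. Let $\kappa(ds,dv)=ds\,m(dv)$ for a $\sigma$-finite measure $m$, and let $b$, $\sigma$ and $\rho$, and hence $B$, be independent of $s$. Consider
\[
X_t=\int_{\R\times V}\big[F(t-s,v)-F_0(-s,v)\big]\,\Lambda(ds,dv),\qquad t\ge0,
\]
where $F$ and $F_0$ are measurable and vanish when their first argument is negative. Put $G(s,v)=F(s,v)-F(0,v)\1_{\{s\ge0\}}$.

\begin{corollary}
Suppose that $F(\cdot,v)$ is right-continuous at $0$ for every $v$, and that $\int_V|B(F(0,v),v)|\,m(dv)<\infty$. Then $X$ is an $\Fi$-semimartingale if and only if $X=X_0+M+A$, where
\[
M_t=\int_{(0,t]\times V}F(0,v)\,\Lambda(ds,dv)
\]
exists and is a L\'evy process, and
\[
A_t=\int_{\R\times V}\big[G(t-s,v)-G(-s,v)\big]\,\Lambda(ds,dv)
\]
is predictable and of finite variation.
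\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm} to $\phi(t,s,v)=F(t-s,v)-F_0(-s,v)$. For $s>0$ we have $\phi(s,s,v)=F(0,v)$. So \eqref{rc} and \eqref{drift} hold, and \eqref{M} and \eqref{A} take the stated form. The increments of $M$ are stationary by \eqref{cf}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Basse}
Basse, A. (2009).
Spectral representation of Gaussian semimartingales.
\emph{J. Theoret. Probab.} 22(4), 811--826.

\bibitem{BP}
Basse, A. and J. Pedersen (2009).
L\'evy driven moving averages and semimartingales.
\emph{Stochastic Process. Appl.} 119(9), 2970--2991.

\bibitem{BR12}
Basse-O'Connor, A. and J. Rosi\'nski (2012).
Structure of infinitely divisible semimartingales.
arXiv:1209.1644.

\bibitem{BR13}
Basse-O'Connor, A. and J. Rosi\'nski (2013).
On the uniform convergence of random series in Skorohod space and representations of c\`adl\`ag infinitely divisible processes.
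\emph{Ann. Probab.} 41(6), 4317--4341.

\bibitem{BR16}
Basse-O'Connor, A. and J. Rosi\'nski (2016).
On infinitely divisible semimartingales.
\emph{Probab. Theory Related Fields} 164, 133--163. arXiv:1404.7598.

\bibitem{Doob}
Doob, J. L. (1953).
\emph{Stochastic Processes}. New York: Wiley.

\bibitem{JS}
Jacod, J. and A. N. Shiryaev (2003).
\emph{Limit Theorems for Stochastic Processes} (2nd ed.). Berlin: Springer.

\bibitem{JM}
Jain, N. C. and D. Monrad (1982).
Gaussian quasimartingales.
\emph{Z. Wahrsch. Verw. Gebiete} 59(2), 139--159.

\bibitem{Knight}
Knight, F. B. (1992).
\emph{Foundations of the Prediction Process}. New York: Oxford University Press.

\bibitem{Maruyama}
Maruyama, G. (1970).
Infinitely divisible processes.
\emph{Theory Probab. Appl.} 15, 1--22.

\bibitem{Protter}
Protter, P. E. (2004).
\emph{Stochastic Integration and Differential Equations} (2nd ed.). Berlin: Springer.

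\bibitem{RR}
Rajput, B. S. and J. Rosi\'nski (1989).
Spectral representations of infinitely divisible processes.
\emph{Probab. Theory Related Fields} 82(3), 451--487.

\bibitem{Rao}
Rao, K. M. (1969).
On decomposition theorems of Meyer.
\emph{Math. Scand.} 24, 66--78.

\bibitem{Ros01}
Rosi\'nski, J. (2001).
Series representations of L\'evy processes from the perspective of point processes.
In \emph{L\'evy Processes}, pp.~401--415. Boston: Birkh\"auser.

\bibitem{RZ}
Rosi\'nski, J. and T. \.Zak (1996).
Simple conditions for mixing of infinitely divisible processes.
\emph{Stochastic Process. Appl.} 61, 277--288.

\bibitem{Stricker}
Stricker, C. (1983).
Semimartingales gaussiennes---application au probl\`eme de l'innovation.
\emph{Z. Wahrsch. Verw. Gebiete} 64(3), 303--312.

\end{thebibliography}

\end{document}
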